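\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\e{\varepsilon}
\def\w{\omega}
\def\W{\mathcal{W}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}

\begin{document}

\title{Recurrence of cylinders without ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saussol, Troubetzkoy and Vaienti proved that, under positive entropy, a
typical cylinder of length $n$ needs time at least $n-o(n)$ to return to
itself. We obtain this from one telescoping series, with no ergodic theorem.
We also give direct proofs of their two theorems on interval maps.
\end{abstract}
\maketitle

\section{Introduction}

Exponential and Poisson laws for return times depend on the fact that a
typical small set does not come back to itself too early \cite{hsv}. For a
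transformation $T$ preserving a probability measure $\mu$ on $X$, the
quantity to be controlled is
$$
\tau(A)=\inf\{k\ge1:\ T^kA\cap A\neq\emptyset\},\qquad A\subset X .
$$
Given a partition $\zeta$, write $\zeta_n^x$ for the element of
$\bigvee_{i=0}^{n-1}T^{-i}\zeta$ containing $x$. The main theorem of Saussol,
Troubetzkoy and Vaienti \cite{stv} states that
\begin{equation}\label{main}
\liminf_{n\to\infty}\frac{\tau(\zeta_n^x)}{n}\ge1
\end{equation}
almost everywhere, whenever $\mu$ is ergodic and $\zeta$ is a finite or
countable partition with $h_\mu(T,\zeta)>0$. The purpose of this note is to
give an elementary proof in the same generality (Theorem~\ref{thm:cyl}).

We know of three earlier routes to \eqref{main}. The original one uses the
theorems of Brudno \cite{b} and White \cite{w} on Kolmogorov complexity.
Afraimovich, Chazottes and Saussol \cite{acs} replaced these by the
Shannon--McMillan--Breiman theorem. Finally, \eqref{main} follows from the
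lower bound in the Ornstein--Weiss theorem \cite{ow}, through a comparison of
return times recorded for instance in \cite{cr}. The shortest proof of that
bound known to us, due to Kontoyiannis \cite{k} (see also \cite{d}), combines
conditional probabilities given an infinite sequence, the Borel--Cantelli
lemma and Birkhoff's theorem. Each route first identifies the entropy as an
almost sure growth rate.

No such rate is needed. We use positive entropy only to know that the
one-sided shift is not injective on any set of full measure. The idea is that
the return times of the initial word of a sequence are shared out among the
preimages of that sequence. Of two preimages, one must lose at least half of
their total weight. Invariance of the measure makes the losses summable, so
early returns cannot persist where there are two typical preimages. The
proof involves no ergodic theorem, and the measure of a cylinder is never
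estimated.

We then turn to the piecewise monotonic maps of \cite{stv}, for which return
times of balls bound the Lyapunov exponent (Theorem~\ref{thm:lyap}) and return
times of points give the dimension (Theorem~\ref{thm:dim}). In \cite{stv}
these results rest on the work of Hofbauer and Raith \cite{h2,h,hr}. We
replace that input by three short lemmas. This part does use the classical
ergodic theorems, and nothing in it is needed for \eqref{main}.

Throughout, the entropy $h_\mu(T,\zeta)$ of a countable partition
$\zeta=\{B_1,B_2,\dots\}$ is the supremum over $m$ of the entropies of $T$
with respect to $\{B_1,\dots,B_m,\bigcup_{l>m}B_l\}$. This is the convention
implicit in \cite{stv}, and it agrees with the usual definition when
$H_\mu(\zeta)<\infty$.

\section{No early returns}

The only result we borrow in this section is a textbook fact, whose short
proof is recalled in the appendix.
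\begin{itemize}
\item[(E)] \emph{If the one-sided shift on a finite alphabet is injective on
a Borel set of full measure for an invariant probability $\nu$, then $\nu$ has
zero entropy.}
\end{itemize}

\begin{theorem}\label{thm:cyl}
Let $T$ be an ergodic measure preserving transformation of a probability
space $(X,\mu)$, and let $\zeta$ be a finite or countable measurable partition
with $h_\mu(T,\zeta)>0$. For $\mu$-a.e.\ $x$ there is $C(x)<\infty$ such that
$$
\tau(\zeta_n^x)\ge n-C(x)\sqrt n\qquad\text{for all }n\ge1 .
$$
In particular \eqref{main} holds for $\mu$-a.e.\ $x$.
\end{theorem}

\begin{remark}
The error term is a by-product of the proof and is not optimal. The
Ornstein--Weiss theorem would give $O(\log n)$.
\end{remark}

\begin{proof}
Merging elements of $\zeta$ can only decrease $\tau(\zeta_n^x)$, so we may
take $\zeta$ finite. Let $\nu$ be the law of the $\zeta$-itinerary
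$\w=\w_0\w_1\dots$ of $x$. It is an ergodic measure of positive entropy for
the shift $\sigma$. For every sequence $\w$ and every $m\ge0$ let
$$
K_m(\w)=\{k\ge1:\ \w_{k+i}=\w_i\text{ for }0\le i<m\}
$$
be the set of times at which its first $m$ letters reappear, and put
$$
f_m(\w)=\Big(\sum_{k\in K_m(\w)}\frac1{k^2}\Big)^{1/4},
\qquad F=\sum_{m\ge0}f_m .
$$

Suppose that $k=\tau(\zeta_n^x)<n$. For some $y$, the itineraries of $y$ and
$T^ky$ both begin with $\w_0\dots\w_{n-1}$. Hence $k\in K_m(\w)$ for all
$m\le n-k$, and $F(\w)\ge(n-k)/\sqrt n$. It is thus enough to prove that
$F<\infty$ almost everywhere.

Placing a letter $a$ in front of $\w$ gives
\begin{equation}\label{split}
K_{m+1}(a\w)=\{k\in K_m(\w):\ \w_{k-1}=a\}.
\end{equation}
In particular $f_{m+1}\le f_m\circ\sigma$, so the series
$$
D=\sum_{m\ge0}\,(f_m\circ\sigma-f_{m+1})
$$
has nonnegative terms. Since $\nu$ is invariant, its integral telescopes, and
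is at most the constant $f_0$. So $D<\infty$ almost everywhere.

If $a\ne b$, then by \eqref{split} the sets $K_{m+1}(a\w)$ and $K_{m+1}(b\w)$
are disjoint subsets of $K_m(\w)$. One of $f_{m+1}(a\w)$ and $f_{m+1}(b\w)$ is
therefore at most $2^{-1/4}f_m(\w)$. Summing over $m$,
\begin{equation}\label{key}
D(a\w)+D(b\w)\ge(1-2^{-1/4})\,F(\w).
\end{equation}
Thus $\sigma$ is injective on $\{D<\infty\}\cap\sigma^{-1}\{F=\infty\}$. By
(E) this set does not have full measure, so $\nu(F<\infty)>0$. As
$F\le f_0+F\circ\sigma$, the set $\{F<\infty\}$ contains its own preimage, and
by ergodicity it has full measure.
\end{proof}

The reduction to finite partitions, and the observation that an early return
makes a word overlap itself, come from \cite{stv}. Telescoping against an
invariant measure is the familiar mechanism of Kac's lemma. The disjointness
in \eqref{split}, for prefixed words rather than letters, also underlies the
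lemma of Kontoyiannis \cite{k,d}. To our knowledge the function $F$ and the
argument through \eqref{key} are new.

\section{Lyapunov exponent and dimension of interval maps}

\subsection{Preliminaries}

In this section $T:[0,1]\to[0,1]$ is monotonic on each element of a finite
partition $\Z$ into intervals, where single points count as intervals. We
assume that $T$ has a derivative of bounded $p$-variation for some $p>0$. This
means that $T(b)-T(a)=\int_a^bT'$ whenever $[a,b]$ lies in an element of $\Z$,
and that $v(1)<\infty$, where
$$
v(x)=\sup\Big\{\sum_{i<N}|T'(x_{i+1})-T'(x_i)|^p:\
0\le x_1<\dots<x_N\le x\Big\}.
$$
In particular $T'$ is bounded. We fix an ergodic invariant probability $\mu$
with entropy $h>0$, and put $\lambda=\int\log|T'|\,d\mu\in[-\infty,\infty)$.
Birkhoff sums are denoted by $S_n$ and open balls by $B_r(x)$. Let
$$
\underline d_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B_r(x))}{\log r},\qquad
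R_n(x,\xi)=\inf\{k\ge1:T^kx\in\xi_n^x\}.
$$

Besides Birkhoff's theorem we use the following classical results. If $\xi$
is a finite or countable partition with $H_\mu(\xi)<\infty$, then almost
everywhere
\begin{equation}\label{smb}
\lim_{n\to\infty}\frac{-\log\mu(\xi_n^x)}n
=\lim_{n\to\infty}\frac{\log R_n(x,\xi)}n=h_\mu(T,\xi)\le h .
\end{equation}
These are the Shannon--McMillan--Breiman and Ornstein--Weiss theorems
\cite{c,ow,kasw}. By differentiation of measures on the line
\cite[Chapter~2]{m}, $\underline d_\mu\le1$ almost everywhere, and almost every
point $x$ of a Borel set $G$ is a density point:
$\mu(G\cap B_r(x))/\mu(B_r(x))\to1$.

For $0<\eta\le1$ let $\Y(\eta)$ be the join of $\Z$ with the level sets of
the nondecreasing function $\lfloor(x+v(x))/\eta^p\rfloor$. It consists of at
most $M\eta^{-p}$ intervals, where $M=(2+v(1))\#\Z$, and its cylinders are
intervals as well. Its mesh tends to zero with $\eta$, so
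$h_\mu(T,\Y(\eta))\to h$. Since $|T'(y)-T'(x)|^p\le v(y)-v(x)$ for $x<y$, the
oscillation of $T'$ on each element is at most $\eta$. Hence
\begin{equation}\label{lin}
|Ty-Tz-T'(x)(y-z)|\le\eta\,|y-z|
\end{equation}
whenever $x,y,z$ lie in the same element of $\Y(\eta)$.

\subsection{Comparing balls with cylinders}

The statement of the first lemma is due to Hofbauer \cite{h2,h}. We prove it
by a count of the kind used for Ruelle's inequality.

\begin{lemma}\label{lem:dim}
We have $\lambda\ge h>0$, and $\underline d_\mu\ge h/\lambda$ almost
everywhere.
\end{lemma}

\begin{proof}
Fix $s>\max(\lambda,0)$ and $0<t<h$. Take $\eta$ so small that $\Y=\Y(\eta)$
and $\psi=\log(|T'|+\eta)$ satisfy $h_\mu(T,\Y)>t$ and $\int\psi\,d\mu<s$. By
Birkhoff's theorem and \eqref{smb}, almost every point belongs to one of the
sets
$$
G_c=\{x:\ S_n\psi(x)\le c+sn\text{ and }\mu(\Y_n^x)\le e^{c-tn}
\text{ for all }n\ge0\},\quad c\in\mathbb N .
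$$
Fix $c$ and $N\ge1$. The cylinders of length $N$ are finitely many disjoint
intervals, so for some $\rho>0$ every set of diameter at most $\rho$ meets at
most three of them.

Let $J$ be an interval of length $|J|\le\rho e^{-c-slN}$, where
$l\in\mathbb N$. If $0\le j<l$ and a cylinder $Y$ of length $jN$ meets $G_c$,
then by \eqref{lin} the diameter of $T^{jN}(J\cap Y)$ is at most
$e^{c+sjN}|J|\le\rho$. So $J\cap Y$ meets at most three cylinders of length
$(j+1)N$. By induction $J\cap G_c$ meets at most $3^l$ cylinders of length
$lN$, whence
$$
\mu(J\cap G_c)\le3^l\,e^{c-tlN}.
$$
Apply this to $J=B_r(x)$, with $x$ a density point of $G_c$ and $l$ as large
as allowed. As $lN\sim-s^{-1}\log r$, we get
$\underline d_\mu(x)\ge(t-N^{-1}\log3)/s$. Since $c$ and $N$ are arbitrary,
$1\ge\underline d_\mu\ge t/s$ almost everywhere. Both claims follow on letting
$t\to h$ and $s\to\max(\lambda,0)$.
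\end{proof}

\begin{lemma}\label{lem:in}
Let $s>\lambda$ and $\Y=\Y(\eta)$. For almost every $x$ we have
$B_{e^{-sn}}(x)\subset\Y_n^x$ for all large $n$.
\end{lemma}

\begin{proof}
Consider the two sides $\Y_n^x\cap[0,x]$ and $\Y_n^x\cap[x,1]$ of the interval
$\Y_n^x$. In a cylinder $Y$ of length $n$, the points for which one side has
measure less than $n^{-2}\mu(Y)$ form a set of measure at most
$2n^{-2}\mu(Y)$. By the Borel--Cantelli lemma and \eqref{smb}, for almost every
$x$ both sides have measure at least $e^{-nh-o(n)}$ for large $n$. By
Lemma~\ref{lem:dim} the ball has measure at most $e^{-nhs/\lambda+o(n)}$, which
is eventually smaller. It then contains neither side, and so it lies in
$\Y_n^x$.
\end{proof}

For the opposite inclusion we follow Hofbauer and Raith \cite{hr} in using
the $p$-variation to produce a partition of finite entropy.

\begin{lemma}\label{lem:out}
Let $0<s<\lambda$. There is a countable partition $\W$ with $H_\mu(\W)<\infty$
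such that, for almost every $x$, we have $\W_n^x\subset B_{e^{-sn}}(x)$ for all
large $n$.
\end{lemma}

\begin{proof}
Choose $\e\in(0,1)$ with $\lambda+\log(1-\e)>s$. Let $j(x)$ be the least
integer $j\ge0$ with $|T'(x)|\ge e^{-j}$. It is integrable because $\log|T'|$
is, so the partition into its level sets has finite entropy. Define $\W$ by
cutting the $j$th level set along $\Y(\e e^{-j})$, the null set $\{T'=0\}$
being one further element. This adds at most
$\int\log(M\e^{-p}e^{pj})\,d\mu<\infty$ to the entropy.

By \eqref{lin}, $|Ty-Tx|\ge(1-\e)|T'(x)|\,|y-x|$ when $x$ and $y$ lie in the
same element of $\W$. For $y\in\W_n^x$ we obtain
$$
1\ge|T^ny-T^nx|\ge(1-\e)^n\,e^{S_n\log|T'|(x)}\,|y-x| ,
$$
and Birkhoff's theorem gives the claim.
\end{proof}

The quantities studied below are monotonic in $r$, so their upper and lower
rates can be computed along $r_n=e^{-sn}$ for any $s>0$. Limits in $s$ and
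$\eta$ are taken along sequences.

\subsection{Returns of balls and the Lyapunov exponent}

\begin{theorem}\label{thm:lyap}
For $T$ and $\mu$ as above and $\mu$-a.e.\ $x$,
$$
\liminf_{r\to0}\frac{\tau(B_r(x))}{-\log r}\ge\frac1\lambda .
$$
\end{theorem}

\begin{proof}
Take $\Y=\Y(\eta)$ with $h_\mu(T,\Y)>0$, and $s>\lambda$. Lemma~\ref{lem:in}
and Theorem~\ref{thm:cyl} give $\tau(B_{r_n}(x))\ge\tau(\Y_n^x)\ge n-o(n)$ for
large $n$. The lower limit is therefore at least $1/s$. Let $s\to\lambda$.
\end{proof}

\subsection{Returns of points and the dimension}

Put $\tau_r(x)=\inf\{k\ge1:T^kx\in B_r(x)\}$.

\begin{theorem}\label{thm:dim}
For $T$ and $\mu$ as above and $\mu$-a.e.\ $x$,
$$
\lim_{r\to0}\frac{\log\tau_r(x)}{-\log r}
=\lim_{r\to0}\frac{\log\mu(B_r(x))}{\log r}=\frac h\lambda .
$$
\end{theorem}

\begin{proof}
For $0<s<\lambda$ and large $n$, Lemma~\ref{lem:out} gives
$\tau_{r_n}(x)\le R_n(x,\W)$ and $\mu(B_{r_n}(x))\ge\mu(\W_n^x)$. By
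\eqref{smb} both upper limits are at most $h/s$, and hence at most
$h/\lambda$.

For $s>\lambda$ and large $n$, Lemma~\ref{lem:in} gives
$\tau_{r_n}(x)\ge R_n(x,\Y(\eta))$. By \eqref{smb} the first lower limit is at
least $h_\mu(T,\Y(\eta))/s$, and hence at least $h/\lambda$. The second is at
least $h/\lambda$ by Lemma~\ref{lem:dim}.
\end{proof}

\section{Appendix: injective shifts have zero entropy}

Fact (E) is standard, see \cite[Chapter~4]{wa}. We include the proof to show
that it conceals no ergodic theorem.

Let the alphabet have $q$ letters, and let $\sigma$ be injective on a Borel set
$G$ with $\nu(G)=1$. For $\w\in G$, the letter $\w_0$ is the only $a$ such that
$a\w_1\w_2\ldots\in G$. So $\w_0$ is almost surely a Borel function of
$\sigma\w$. Borel sets are approximated in measure by finite unions of
cylinders. Hence for each $\delta\in(0,\frac12)$ there are an $n$ and a
function of $\w_1,\dots,\w_n$ that equals $\w_0$ outside a set of measure at
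most $\delta$. The chain rule for entropy and Fano's inequality give
$$
h_\nu(\sigma)\le H(\w_0\mid\w_1,\dots,\w_n)
\le-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log q ,
$$
and the right side tends to zero with $\delta$.

\end{document}
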